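\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{repthm}[1]
  {\renewcommand{\reptitle}{Theorem~\ref{#1} (restated)}\begin{repinner}}
  {\end{repinner}}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}
\newcommand{\ind}{\mathrm{ind}_G}
\newcommand{\estimate}{\textnormal{\texttt{Estimate}}}

\newcommand{\statemain}{Given a rational $\epsilon\in(0,1)$ and oracle access to
an $n$-vertex bipartite graph $G$, a randomised algorithm can compute an
$\epsilon$-approximation to $|E(G)|$ with probability at least $2/3$. In the
worst case, it takes time $O(\epsilon^{-2}n\log n)$ and makes
$O(\epsilon^{-2}\log^2 n)$ independence queries.}

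\newcommand{\statebis}{Given a rational $\epsilon\in(0,1)$ and a BIS oracle for
an arbitrary $n$-vertex graph $H$, a randomised algorithm can compute an
$\epsilon$-approximation to $|E(H)|$ with probability at least $2/3$, making
$O(\epsilon^{-2}\log^2 n)$ queries in the worst case.}

\newcommand{\stateapps}{Let $\Pi$ be OV on $n$ vectors, 3SUM on $n$ integers, or
NWT on $n$ vertices. Suppose $\Pi$ has a bounded-error algorithm with running
time $T$, where $T$ is non-decreasing in $n$ and at least the input size. Then
the number of witnesses can be $\epsilon$-approximated with probability at least
$2/3$ in time $T\cdot O(\epsilon^{-2}\log^3 n)$.}

\title{A short proof of the fine-grained reduction\\
from approximate counting to decision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Dell and Lapinskas (STOC 2018),
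which estimates the number of edges in a bipartite graph in near-linear time
with polylogarithmically many independence queries. Our algorithm shuffles one
side of the graph. It then repeatedly takes the vertex on the other side whose
first neighbour comes earliest, records its degree, and discards it together
with a random half of the remaining vertices on its side. A weighted sum of the
recorded degrees has mean $m$ and variance at most $m^2$, where $m$ is the
number of edges. The proof of this consists of one induction and one observation
about random orderings.

The argument also improves the bounds. For relative error $\epsilon$ on an
$n$-vertex graph, it needs time $O(\epsilon^{-2}n\log n)$ and
$O(\epsilon^{-2}\log^2 n)$ independence queries, saving a factor of
$\log^3 n\log\log n$ in each. The saving carries over to the reductions for
Orthogonal Vectors, 3SUM and Negative-Weight Triangle. A small modification
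estimates the number of edges in any graph with $O(\epsilon^{-2}\log^2 n)$
bipartite independent set queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm that counts the witnesses of a problem can also tell whether there
are any, even if its count is only approximate. Here, for $0<\epsilon<1$, an
\emph{$\epsilon$-approximation} to $N$ is a number between $(1-\epsilon)N$ and
$(1+\epsilon)N$. In many settings there is a converse. By work of
Sipser~\cite{Sipser}, Stockmeyer~\cite{Stockmeyer}, and Valiant and
Vazirani~\cite{VV}, an NP-oracle suffices to approximate any function in \#P in
randomised polynomial time, and M\"uller~\cite{Muller} obtained a parameterised
counterpart.

These reductions lose polynomial factors, which is too much for problems that
already lie in~P. Dell and Lapinskas~\cite{DL} showed that a polylogarithmic
factor is enough for Orthogonal Vectors (OV), 3SUM and Negative-Weight Triangle
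(NWT). They derived all three results from one theorem on counting the edges of
a bipartite graph. The purpose of this paper is to give a simple proof of that
theorem. We state it in Section~\ref{sec:framework}, give its consequences in
Section~\ref{sec:cors}, and explain the idea and its origins in
Section~\ref{sec:techniques}. (The results of~\cite{DL} on satisfiability rest
on a separate argument, and we do not consider them.)

\subsection{Counting Edges with Oracle Access}\label{sec:framework}

An algorithm with \emph{oracle access} to a bipartite graph $G=(U,V,E)$ knows
the vertex classes $U$ and $V$, and learns about $E$ through two kinds of query.
\begin{itemize}
\item An \emph{adjacency query} asks whether a given pair $(u,v)\in U\times V$
  is an edge.
\item An \emph{independence query} asks whether a given set $S\subseteq U\cup V$
  is independent. We write $\ind(S)=1$ if it is, and $\ind(S)=0$ if it is not.
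\end{itemize}
In applications, an adjacency query checks one candidate witness, whereas an
independence query runs an entire decision algorithm. The latter are therefore
counted separately. We prove the following in Section~\ref{sec:main}.

\begin{thm}\label{thm:main}
\statemain
\end{thm}

This implies the main theorem of Dell and Lapinskas~\cite[Theorem~1]{DL}, which
is the same statement with time $O(\epsilon^{-2}n\log^4 n\log\log n)$ and
$O(\epsilon^{-2}\log^5 n\log\log n)$ independence queries.

Independently of~\cite{DL}, Beame et al.~\cite{BHRRS} studied \emph{bipartite
independent set} (BIS) queries, which ask whether an edge joins two disjoint
vertex sets in an arbitrary graph. They estimate the number of edges with
$O(\epsilon^{-4}\log^{14}n)$ such queries by combining sparsification, a coarse
estimator and importance sampling. Dell, Lapinskas and Meeks~\cite{DLM,DLM24}
and Bhattacharya et al.~\cite{BBGM} developed this approach for hypergraphs; for
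graphs, the bound of~\cite{BBGM} is $O(\epsilon^{-2}\log^{11}n)$. Censor-Hillel,
Even and Vassilevska Williams~\cite{CEV} gave an output-sensitive version, based
on finding and removing heavy vertices. Addanki, McGregor and Musco~\cite{AMM}
gave a non-adaptive algorithm with $\epsilon^{-5}\log^5 n\,(\log\log n)^{O(1)}$
queries, which sketches degrees at many sampling rates and iteratively refines
a coarse estimate. Recently, Chanda et al.~\cite{CDGM} achieved
$O(\epsilon^{-2}\log^2 m\log\log m)$ expected queries on $m$-edge graphs, using
an oracle that also returns a uniformly random edge inside the queried set.

These papers address other models or more general problems, and in particular
they do not rely on a large supply of cheap adjacency queries. For graphs, one
further lemma frees our algorithm from this reliance as well. We prove the
following in Section~\ref{sec:bis}.

\begin{thm}\label{thm:bis}
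\statebis
\end{thm}

\subsection{Corollaries for OV, 3SUM and NWT}\label{sec:cors}

In OV, the input is two lists $A,B$ of vectors in $\{0,1\}^D$, and a witness is
an orthogonal pair in $A\times B$. In 3SUM, the input is three sets $A,B,C$ of
integers, and a witness is a triple $(a,b,c)\in A\times B\times C$ with $a+b=c$.
In NWT, the input is an edge-weighted tripartite graph with classes $A,B,C$,
given as a matrix, and a witness is a triangle of negative total weight. In
Section~\ref{sec:apps} we combine Theorem~\ref{thm:main} with the encodings
of~\cite{DL} to obtain the following.

\begin{thm}\label{thm:apps}
\stateapps
\end{thm}

The corresponding overhead in~\cite{DL} is
$O(\epsilon^{-2}\log^6 n\log\log n)$.

\subsection{Techniques}\label{sec:techniques}

Write $m=|E|$, and write $d(u)$ for the degree of $u$. Discarding a random half
of $U$ halves $m$ in expectation, but the outcome is unreliable when a few
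vertices carry most of the edges. Dell and Lapinskas therefore estimate relative
degrees, extract ``cores'' of high-degree vertices, and count these separately
until what remains is ``balanced''. McDiarmid's inequality then shows that the
next halving is accurate.

We keep their alternation of removing and halving, but we never test for
balance, and we do not ask any single halving to be accurate. Instead we order
the non-isolated vertices of $U$, and remove just the first surviving vertex
before each halving. For every order, this gives an unbiased estimate of $m$
whose variance is exactly
\[
  \sum_{u} d(u)^2\cdot(\text{number of vertices before $u$}).
\]
If the vertices were sorted by decreasing degree, then at most $m/d(u)$ of them
would come before~$u$, and the variance would be at most $m^2$. We do not know
the degrees. However, if we shuffle $V$ and sort the vertices by the position of
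their first neighbour, then the bound $m/d(u)$ still holds in expectation. In
this order, the first vertex of any set can be found by binary search.

Both ingredients come from the literature on sketching. When all degrees are
$1$, the halving estimator is the approximate counter of Morris~\cite{Morris},
whose mean and variance are classical~\cite{Flajolet}. With weights, it is a
historic inverse probability, or martingale, estimator in the sense of
Cohen~\cite{CohenHIP} and Ting~\cite{Ting}. A similar recursion underlies the
sketches of Braverman and Ostrovsky~\cite{BO}. The position of the first
neighbour of $u$ is the min-hash of its neighbourhood~\cite{Broder,Cohen97}, and
Lemma~\ref{lem:order} is the usual min-hash calculation. Our contribution is the
observation that the min-hash order is both accessible through independence
queries and good enough to give constant relative variance. We are not aware of
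an earlier use of this combination.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The neighbourhood of a vertex $u$ is $N(u)$, and its degree is $d(u)=|N(u)|$. We
write $[k]=\{1,\dots,k\}$, and $\lg$ is the binary logarithm. A \emph{random
half} of a set retains each element independently with probability $1/2$.

As in~\cite{DL}, running times refer to a randomised word-RAM with words of
logarithmic length, and an oracle call takes constant time. A list of $n$ items
can be shuffled uniformly in expected time $O(n)$. In Theorem~\ref{thm:apps},
each input integer occupies $O(1)$ words.

\subsection{Probability theory}

We need three textbook facts. For $x>0$, Markov's inequality states that
$\pr(Z\ge x)\le\E(Z)/x$ if $Z\ge0$, and Chebyshev's inequality states that
$\pr(|Z-\E(Z)|\ge x)\le\var(Z)/x^2$. The law of total variance states that
\begin{equation}\label{eq:total}
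  \var(Z)=\var\bigl(\E(Z\mid Y)\bigr)+\E\bigl(\var(Z\mid Y)\bigr).
\end{equation}

\section{Counting Edges with Oracle Access}\label{sec:main}

This section contains the whole proof of Theorem~\ref{thm:main}. Let
$G=(U,V,E)$ have $n\ge2$ vertices and $m$ edges, and let $W$ be the set of
non-isolated vertices of $U$. The set $W$ is used only in the analysis.

\subsection{Random halves of ordered sets}

Fix a total order $\prec$ on $W$ and a real weight $a(u)$ for each $u\in W$. For
$S\subseteq W$, define a random variable $Z(S)$ recursively. Let
$Z(\emptyset)=0$. If $S\neq\emptyset$, let $s$ be its first element, let $S'$ be
a random half of $S\setminus\{s\}$, and let
\[
  Z(S)=a(s)+2Z(S'),
\]
where the recursion uses fresh randomness.

\begin{lem}\label{lem:halve}
For every $S\subseteq W$, the mean and variance of $Z(S)$ are respectively
\[
  a(S):=\sum_{u\in S}a(u)
  \qquad\text{and}\qquad
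  Q(S):=\sum_{\substack{w,u\in S\\ w\prec u}}a(u)^2 .
\]
\end{lem}

\begin{proof}
We use induction on $|S|$, the empty set being trivial. Let $R=S\setminus\{s\}$.
By the induction hypothesis, given $S'$, the variable $Z(S)$ has mean
$a(s)+2a(S')$ and variance $4Q(S')$. Each element of $R$ lies in $S'$
independently with probability $1/2$, so $2a(S')$ has mean $a(R)$ and variance
$\sum_{u\in R}a(u)^2$. In particular, $\E(Z(S))=a(S)$. Each pair of distinct
elements of $R$ lies in $S'$ with probability $1/4$, so $\E(4Q(S'))=Q(R)$.
Hence~\eqref{eq:total} gives
\[
  \var(Z(S))=\sum_{u\in R}a(u)^2+Q(R)=Q(S),
\]
since the terms of $Q(S)$ with $w=s$ add up to $\sum_{u\in R}a(u)^2$.
\end{proof}

\subsection{Ordering vertices by their first neighbours}

Let $v_1,\dots,v_{|V|}$ be a uniformly random ordering of $V$. For $u\in W$, let
$f(u)$ be the least $j$ with $v_j\in N(u)$. From now on, $\prec$ is the order
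on $W$ by increasing value of $f$, with ties broken by the order in which $U$ is
listed in the input.

\begin{lem}\label{lem:order}
For all distinct $w,u\in W$, we have $\pr(w\prec u)\le d(w)/d(u)$.
\end{lem}

\begin{proof}
If $w\prec u$, then the earliest vertex of $N(w)\cup N(u)$ belongs to $N(w)$.
This has probability $d(w)/|N(w)\cup N(u)|\le d(w)/d(u)$.
\end{proof}

\subsection{The Algorithm}

The following procedure samples $Z(W)$, with the degrees as weights.

\medskip
\noindent\textbf{Algorithm \estimate:} \emph{Given oracle access to $G$, this
algorithm returns an unbiased estimate of~$m$.}
\begin{enumerate}[label=\texttt{\arabic*},leftmargin=2em,itemsep=0pt]
\item Shuffle $V$ to obtain $v_1,\dots,v_{|V|}$. Let $X=U$, $Z=0$ and $t=0$.
\item While $\ind(X\cup V)=0$:
  \begin{enumerate}[label=\texttt{\alph*},itemsep=0pt]
  \item \emph{(Find)} By binary search, find the least $j$ with
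    $\ind(X\cup\{v_1,\dots,v_j\})=0$. Using adjacency queries, find the first
    vertex $s\in X$ in the input order that is adjacent to~$v_j$.
  \item \emph{(Count)} Compute $d(s)$ using adjacency queries, and add
    $2^t d(s)$ to $Z$.
  \item \emph{(Halve)} Replace $X$ by a random half of $X\setminus\{s\}$, and
    increase $t$ by $1$.
  \end{enumerate}
\item Return $Z$.
\end{enumerate}

\begin{lem}\label{lem:estimate}
The output of \estimate{} has mean $m$ and variance at most $m^2$. In
expectation, the algorithm takes time $O(n\log n)$ and makes $O(\log^2 n)$
independence queries.
\end{lem}

\begin{proof}
The loop continues exactly as long as $S=X\cap W$ is non-empty. In
Step~\texttt{2a} we have $j=\min_{u\in S}f(u)$, and the neighbours of $v_j$ in
$X$ are the vertices attaining this minimum. Thus $s$ is the first element of
$S$ under $\prec$, and Step~\texttt{2c} replaces $S$ by a random half of
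$S\setminus\{s\}$. Given the shuffle, the output is therefore distributed as
$Z(W)$ with $a(u)=d(u)$. By Lemma~\ref{lem:halve}, its conditional mean is $m$
for every shuffle, and its conditional variance is $Q(W)$. So $\E(Z)=m$, and
by~\eqref{eq:total} and Lemma~\ref{lem:order},
\[
  \var(Z)=\E(Q(W))
  =\sum_{\substack{w,u\in W\\ w\ne u}}\pr(w\prec u)\,d(u)^2
  \le\sum_{w,u\in W}d(w)\,d(u)=m^2 .
\]

There are more than $t$ iterations only if some vertex survives $t$ halvings,
which has probability at most $n2^{-t}$. The expected number of iterations is
thus at most $\sum_{t\ge0}\min\{1,n2^{-t}\}\le\lceil\lg n\rceil+2$. Each
iteration makes $O(\log n)$ independence queries and takes time $O(n)$. This
includes the time to prepare the queries, since consecutive sets in the binary
search differ in a geometrically decreasing number of vertices. It also includes
the arithmetic, since $t\le n$ and so $Z$ has $O(n)$ bits.
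\end{proof}

It remains to take an average.

\begin{repthm}{thm:main}
\statemain
\end{repthm}

\begin{proof}
If $\epsilon<1/n$, we count the edges exactly with at most
$n^2\le\epsilon^{-2}$ adjacency queries. Otherwise, we return the average of
$k=\lceil6\epsilon^{-2}\rceil$ independent runs of \estimate. If $m=0$, then the
average is $0$. If $m>0$, then by Lemma~\ref{lem:estimate} and Chebyshev's
inequality, it differs from $m$ by more than $\epsilon m$ with probability at
most $1/(k\epsilon^2)\le1/6$.

By Lemma~\ref{lem:estimate}, there is an absolute constant $c$ such that the
expected total time is at most $ckn\lg n$ and the expected total number of
independence queries is at most $ck\lg^2 n$. We stop and return $0$ as soon as
either resource exceeds $12$ times its bound. This enforces the claimed
worst-case bounds, and by Markov's inequality it happens with probability at
most $2/12$. The total probability of failure is at most $1/6+2/12=1/3$.
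\end{proof}

\section{Applications}

\subsection{Bipartite independent set queries}\label{sec:bis}

To avoid adjacency queries, we replace each exact degree by an estimate. We use
a discrete form of the standard order-statistic estimator for the size of a set
(see, for example,~\cite{BJKST}), and keep the notation of
Section~\ref{sec:main}.

\begin{lem}\label{lem:degree}
Given $u\in U$, we can use $O(\log n)$ independence queries to sample a random
variable $Y_u$ with $\E(Y_u)=d(u)$ and $\E(Y_u^2)\le2d(u)^2$.
\end{lem}

\begin{proof}
Write $d=d(u)$ and $\ell=|V|$. Shuffle $V$ afresh, and look for the first three
neighbours of $u$ by successive binary searches. If there are fewer than three,
then we know $d$ and let $Y_u=d$. Otherwise, let $P$ be the position of the
third, and let $Y_u=2\ell/(P-1)$. For $3\le p\le\ell$, we have
$\pr(P=p)=\binom{p-1}{2}\binom{\ell-p}{d-3}/\binom{\ell}{d}$. Therefore
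\begin{align*}
  \E(Y_u)&=\frac{\ell}{\binom{\ell}{d}}\sum_{p=3}^{\ell}(p-2)\binom{\ell-p}{d-3}
     =\frac{\ell\binom{\ell-1}{d-1}}{\binom{\ell}{d}}=d,\\
  \E(Y_u^2)&\le\frac{2\ell^2}{\binom{\ell}{d}}\sum_{p=3}^{\ell}\binom{\ell-p}{d-3}
     =\frac{2\ell^2\binom{\ell-2}{d-2}}{\binom{\ell}{d}}
     =\frac{2\ell d(d-1)}{\ell-1}\le2d^2 .
\end{align*}
Here the first sum counts the $(d-1)$-subsets of $[\ell-1]$ by their
second-smallest element $p-1$, and the second counts the $(d-2)$-subsets of
$[\ell-2]$ by their smallest element $p-2$.
\end{proof}

\begin{repthm}{thm:bis}
\statebis
\end{repthm}

\begin{proof}
Let $M=|E(H)|$. As in~\cite{BHRRS}, we pass to a random bipartite subgraph. Let
$U$ be a random half of the vertices of $H$, let $V$ be the rest, and let $G$
consist of the $m$ edges between them. Then $m\le M$ and $\E(m)=M/2$, and an
independence query to $G$ is a single BIS query to~$H$.

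Run \estimate{} on $G$ with two changes. In Step~\texttt{2a}, find $s$ by binary
search, querying $v_j$ together with initial segments of $X$. In
Step~\texttt{2b}, use $Y_s$ in place of $d(s)$. There are now no adjacency
queries, and the expected number of independence queries is still
$O(\log^2 n)$.

Fix $G$. No vertex is chosen as $s$ twice, so we may regard the variables $Y_u$
for $u\in W$ as drawn in advance, independently of each other and of the
remaining random choices. Condition on these variables and on $\prec$, and apply
Lemma~\ref{lem:halve} with $a(u)=Y_u$. Together with~\eqref{eq:total} and
Lemmas~\ref{lem:order} and~\ref{lem:degree}, this shows that the output $Z$ has
mean $m$ and variance
\[
  \sum_{u}\var(Y_u)+\sum_{w\ne u}\pr(w\prec u)\,\E(Y_u^2)
  \le\sum_u d(u)^2+2\sum_{w\ne u}d(w)\,d(u)\le2m^2 ,
\]
where $w$ and $u$ range over $W$. Hence $\E(Z^2\mid G)\le3M^2$. Taking
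expectations over $G$, we see that $2Z$ has mean $M$ and variance at most
$12M^2$. We average $\lceil72\epsilon^{-2}\rceil$ independent copies of $2Z$,
each with its own bipartition, and cap the number of queries as in the proof of
Theorem~\ref{thm:main}.
\end{proof}

\subsection{OV, 3SUM and NWT}\label{sec:apps}

\begin{repthm}{thm:apps}
\stateapps
\end{repthm}

\begin{proof}
Following~\cite{DL}, we define a bipartite graph $G$ whose edges correspond to
the witnesses.
\begin{itemize}[itemsep=0pt]
\item For OV, let $U=A$ and $V=B$, and join orthogonal vectors. An adjacency
  query takes time $O(D)$.
\item For 3SUM, let $U=A$ and $V=B$, and join $a$ to $b$ if $a+b\in C$. Once $C$
  is sorted, an adjacency query takes time $O(\log n)$.
\item For NWT, let $U=A$, let $V$ be the set of edges between $B$ and $C$, and
  join a vertex to an edge if they form a negative triangle. An adjacency query
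  takes time $O(1)$.
\end{itemize}
In each case $G$ has $N=O(n^2)$ vertices, and $N$ adjacency queries take time
$O(T\log n)$ in total. To answer an independence query $S$, we delete from the
instance the members of $U\cup V$ outside $S$, run the decision algorithm
$O(\log n)$ times, and take the majority answer. The algorithm of
Theorem~\ref{thm:main} then takes time $T\cdot O(\epsilon^{-2}\log^3 n)$.

That algorithm makes no independence queries if $\epsilon<1/N$, and $n^{O(1)}$
of them otherwise. With a suitable constant in the number of repetitions, all
answers are therefore correct with probability at least $0.99$. So one run fails
with probability $p\le1/3+0.01$, and the median of three independent runs fails
with probability at most $3p^2-2p^3<1/3$.
\end{proof}

\end{document}
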